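\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}

\title{Subshifts of finite type which are block gluing\\ but have no periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimensions one and two the periodic points of a block gluing subshift of finite type are dense. For every $d\ge3$ we construct a block gluing $\Z^d$ subshift of finite type which has no periodic points, and in fact no point with two linearly independent periods. More generally, every $\Z^d$ subshift of finite type embeds in a block gluing one without gaining any such point. The construction uses matching rules for walls which carry colored curves.
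\end{abstract}

\section{Introduction}

A {\bf $\Z^d$ subshift of finite type} is specified by a finite alphabet $A$ and finitely many finite patterns. It consists of the configurations $\omega\in A^{\Z^d}$ in which no translate of any of these patterns occurs. All subshifts in this paper are nonempty. A nonzero $\gamma\in\Z^d$ is a {\bf period} of $\omega$ if $\omega(n+\gamma)=\omega(n)$ for all $n$, and $\omega$ is a {\bf periodic point} if it has $d$ linearly independent periods.

In one dimension every subshift of finite type has a periodic point. In two dimensions there may be none \cite{berger}, \cite{robinson}. The classical examples are very rigid, and it is natural to ask whether a uniform mixing condition brings the periodic points back. The weakest of the standard conditions was introduced by Boyle, Pavlov and Schraudner \cite{bps}. A subshift $Y$ is {\bf block gluing with gap $g$} if for any two rectangular boxes $B,B'\subset\Z^d$ at $\ell^\infty$ distance at least $g$, and any $\omega,\omega'\in Y$, there is $\omega''\in Y$ with
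$$\omega''|_B=\omega|_B\qquad\text{and}\qquad \omega''|_{B'}=\omega'|_{B'}.$$
It is {\bf strongly irreducible} if the same is true for finite sets $B,B'$ of arbitrary shape.

For $d=2$ the answer is yes. Ward \cite{ward} and Lightwood \cite{lightwood} proved that periodic points are dense under stronger hypotheses, and block gluing is enough \cite{bps}, \cite{ps}. One first glues together a point with one period. The points with that period form a one dimensional subshift of finite type, which supplies a second period. Gangloff and Sablik \cite{gs} extended this to a gap of size $o(\log n)$ for boxes of side $n$, and gave a counterexample with a gap of size $O(n)$. Hochman \cite{hochman} gave a strongly irreducible counterexample which is not of finite type.

For $d\ge3$ the first step of this argument survives and the second does not. Positive results are known under more restrictive conditions, such as the contractibility of Poirier and Salo \cite{poirier}. To our knowledge it has remained open whether block gluing, or strong irreducibility, forces a subshift of finite type to have a periodic point. See \cite{bps}, \cite{ps} and \cite{hochman} for background.

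We settle the problem for block gluing in every dimension $d\ge3$. Given any $\Z^d$ subshift of finite type $X$ we build a larger one, the {\bf colored wall shift} over $X$. It is block gluing with gap 3, and each of its points with two linearly independent periods lies in $X$ (Theorem \ref{main}). So there are block gluing subshifts of finite type in which no point has two independent periods. This cannot be improved, since there is always a point with one period.

The mechanism resembles that of Hoffman's colored domino tiling \cite{hoffman}. There a flexible tiling determines a family of curves, and a local rule makes a color constant along each curve. The resulting system mixes well, but the colors create an obstruction at large scales. In \cite{hoffman} it is an obstruction to being Bernoulli. Here the flexible object is a system of walls, and the color changes at one kind of turn, which forbids certain closed curves. The main new ingredient is a device which forces a curve to follow any given cycle of four walls, while still allowing the walls to be cut anywhere.

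Some other ingredients also have precedents. For $d=2$ our undecorated walls are essentially the wire shift of \cite{bps}. Windmills are the well known obstruction to producing a dissection of a rectangle by guillotine cuts (see \cite{acff}). The hierarchy of lines in Section \ref{timers} follows Robinson \cite{robinson} and Mozes \cite{mozes}, although we need control of it right up to the boundary of a strip.

Section \ref{walls} contains the geometry of walls. In Section \ref{timers} we build the two dimensional subshifts which steer the curves. In Section \ref{construction} we define the colored wall shift. We prove that it is block gluing in Section \ref{gluing}, and we determine its periodic points in Section \ref{periodic}.

One question is left open. Our gluing inserts whole hyperplanes between two boxes, which is impossible when one of the two sets surrounds the other. So this paper does not decide whether a strongly irreducible $\Z^3$ subshift of finite type must have a periodic point.

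\section{Walls and windmills}\label{walls}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. A {\bf cube} is a set $n+[0,1]^d$ with $n\in\Z^d$, and a {\bf facet} is a $(d-1)$ dimensional face of a cube. A facet has {\bf normal} $i$ if $x_i$ is constant on it.

Take $0\le r\le d$, distinct indices $i_1,\dots,i_r$ and signs $\epsilon_1,\dots,\epsilon_r$. The corresponding {\bf flag} is the union of the sets
$$H_k=\{x\in\R^d:\ x_{i_k}=0\text{ and }\epsilon_lx_{i_l}\ge0\text{ for all }l<k\},\qquad 1\le k\le r.$$
For example, if $d=r=3$ then a flag is a plane, a half plane which ends on it, and a quarter plane which ends on both.

\begin{definition}
A set $\W$ of facets is a {\bf wall system} if for every $v\in\Z^d$ there is a flag $F$ such that a facet containing $v$ belongs to $\W$ exactly when it lies in $v+F$.
\end{definition}

Wall systems can be cut and joined along any coordinate hyperplane.

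\begin{lemma}\label{cut}
Let $\W$ and $\W'$ be wall systems. Let $\W''$ consist of the facets of $\W$ with center in $\{x_1<1\}$, all facets in the hyperplanes $\{x_1=1\}$ and $\{x_1=2\}$, and the facets of $\W'$ with center in $\{x_1>2\}$. Then $\W''$ is a wall system.
\end{lemma}

\begin{proof}
There is nothing to check at $v$ unless $v_1$ is 1 or 2, and by symmetry we may take $v_1=1$. Let $F$ be the flag of $\W$ at $v$. Then
$$F\cap\{x_1<0\}=(-\infty,0)\times F'$$
for a flag $F'$ in the other coordinates. This is clear if 1 is not among the indices of $F$. If $i_k=1$ then $H_k$ disappears. The later sets disappear too if $\epsilon_k=1$, and they only lose the inequality on $x_1$ if $\epsilon_k=-1$. So $\W''$ is described at $v$ by the flag which starts with $i_1=1$, $\epsilon_1=-1$ and continues with $F'$.
\end{proof}

A {\bf wall} with normal $i$ is a connected component of the union of the facets in $\W$ with normal $i$. Thus two walls with the same normal are equal or disjoint. The word interior will always mean relative interior, and a {\bf face} of a wall will mean a face of dimension $d-2$.

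\begin{lemma}\label{boxes}
In a wall system the following hold.
\begin{enumerate}
\item Every wall is a product of one point and $d-1$ closed intervals, which may be unbounded.
\item Every face of a wall $S$ lies in a wall $S'$ perpendicular to $S$, and the interior of the face lies in the interior of $S'$. We say that $S$ {\bf ends on} $S'$.
\item Different walls have disjoint interiors.
\end{enumerate}
\end{lemma}

\begin{proof}
The open sets $v+(-1,1)^d$ cover $\R^d$. A wall which meets one of them coincides there with one of the sets $v+H_k$. So a wall is closed, connected and locally convex, and hence convex by Tietze's theorem. Within its hyperplane it is bounded by coordinate hyperplanes, which gives the first statement.

A face of $H_k$ is obtained by setting $x_{i_l}=0$ for one $l<k$. It lies in $H_l$, and its interior lies in the interior of $H_l$. Since faces are connected this gives the second statement. The third holds because $x_{i_l}\ne0$ on the interior of $H_k$ when $l<k$.
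\end{proof}

For $J\subset\{1,\dots,d\}$ a {\bf $J$-wall} is a wall whose interval in each direction of $J$ is all of $\R$. Its normal is not in $J$, and every wall on which it ends is again a $J$-wall. We say that the $J$-walls are {\bf short} if there is a common finite bound for the lengths of their intervals in the directions outside $J$.

\begin{lemma}\label{three}
If $J$-walls exist and are short then $|J|\ge d-2$.
\end{lemma}

\begin{proof}
Suppose that at least three directions lie outside $J$. Pick $j\notin J$ such that some $J$-wall has normal different from $j$. Among these walls choose one whose interval $[a,b]$ in direction $j$ is as long as possible. Let $i$ be its normal, and let $W$ be the wall with normal $j$ which contains its face $x_j=b$. Let $\G$ be the set of $J$-walls whose interval in direction $j$ is $[a,b]$ and whose face $x_j=b$ lies in $W$.

We claim that if $S\in\G$ ends on a wall $S'$ whose normal is not $j$, then $S'\in\G$. The interval of $S'$ in direction $j$ contains $[a,b]$, so by maximality it equals $[a,b]$. The faces $x_j=b$ of $S$ and $S'$ intersect, so they lie in the same wall with normal $j$. This proves the claim.

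As $W$ is bounded in direction $i$, we can choose $S\in\G$ with normal $i$ for which the value $c$ of $x_i$ on $S$ is largest. Take a direction $l\notin J\cup\{i,j\}$. Then $S$ ends on a wall $S'\in\G$ with normal $l$. By Lemma \ref{boxes}, $c$ is an interior point of the interval of $S'$ in direction $i$. At the upper end of this interval $S'$ ends on a wall of $\G$ with normal $i$. That contradicts the choice of $c$.
\end{proof}

Now let $J$ consist of all directions except $i$ and $j$, where $i<j$. A $J$-wall is then the product of $\R^J$ with a segment in the plane spanned by $e_i$ and $e_j$. We orient this plane so that a left turn takes $e_i$ to $e_j$, and we write $u^\perp$ for the direction $u$ turned to the left.

Four of these segments $S_1,\dots,S_4$ form a {\bf windmill} if there is a rectangle with corners $c_1,\dots,c_4$ in counterclockwise order such that, for each $a$ modulo 4, the point $c_a$ is interior to $S_a$ and $c_{a+1}$ is an endpoint of $S_a$. See Figure \ref{mill}. We use the same word for the four $J$-walls.

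\begin{figure}[ht]
\centering
\setlength{\unitlength}{6mm}
\begin{picture}(8,7)(-2,-2)
\thicklines
\put(-2,0){\vector(1,0){6}}
\put(4,-2){\vector(0,1){5}}
\put(6,3){\vector(-1,0){6}}
\put(0,5){\vector(0,-1){5}}
\put(0.2,0.25){$c_1$}\put(3.2,0.25){$c_2$}
\put(3.2,2.45){$c_3$}\put(0.2,2.45){$c_4$}
\put(1.7,-0.8){$S_1$}\put(4.2,1.3){$S_2$}
\put(1.7,3.3){$S_3$}\put(-1,1.3){$S_4$}
\end{picture}
\caption{A windmill. Each segment ends on the next one.}\label{mill}
\end{figure}

\begin{lemma}\label{spiral}
If $|J|=d-2$ and $J$-walls exist and are short, then four of them form a windmill.
\end{lemma}

\begin{proof}
Walk along one of the segments to its end. This is an interior point of another segment. Turn left, walk to the end of that segment, and continue in this way. The lengths $\ell_1,\ell_2,\dots$ of the legs of the walk are positive integers and are bounded.

If $\ell_{n+2}\ge\ell_n$ for all $n$, then $\ell_{n+2}=\ell_n$ for all large $n$. Four consecutive legs then close up and give a windmill.

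Otherwise $\ell_{n+2}<\ell_n$ for some $n$. Then leg $n+3$ heads toward an interior point of leg $n$. It cannot cross that leg, by Lemma \ref{boxes}, so $\ell_{n+3}\le\ell_{n+1}$. If equality holds then legs $n,\dots,n+3$ give a windmill. If not, we repeat the argument with $n+1$ in place of $n$. Positive integers cannot decrease forever, so equality holds eventually.
\end{proof}

Periodic systems of windmills do exist. An example for $d=3$ is the product of $\R$ with the Pythagorean tiling of the plane by squares of sides 1 and 2. The purpose of the next two sections is to rule windmills out.

\section{Timers}\label{timers}

Suppose we are given a finite alphabet and a list of allowed $2\times2$ blocks. A pattern on a set $U\subset\Z^2$ is {\bf locally admissible} if, for every $2\times2$ square $Q$, its restriction to $U\cap Q$ extends to an allowed block on $Q$. This section is devoted to the following lemma.

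\begin{lemma}\label{timer}
Let $p>q$ be primes. There are a finite alphabet, a subset of {\bf marked} symbols and a list of allowed $2\times2$ blocks with these properties.
\begin{enumerate}
\item There is a locally admissible pattern on $\Z^2$.
\item For every $h\ge0$ and every locally admissible pattern on $\{0,\dots,h\}\times\Z$ there is a residue class, modulo a number of the form $p^aq^b$, such that for all $z$ in this class the symbol at $(0,z)$ is marked and the symbols at $(1,z),\dots,(h,z)$ are not.
\end{enumerate}
\end{lemma}

We call this the {\bf $(p,q)$ timer}. The pattern in the second statement is not assumed to extend beyond the strip. The proof has three steps.
\begin{itemize}
\item We describe one hierarchical picture and read off the alphabet and the blocks from it.
\item We show that a locally admissible strip contains the same hierarchy, at all scales that fit inside it.
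\item We deduce that certain rows have the correct marks all the way across the strip, and we choose among these rows with the Chinese remainder theorem.
\end{itemize}

We write $(y,z)$ for the coordinates in Lemma \ref{timer}, and we work in the tilted coordinates
$$s=y-z,\qquad t=z.$$
Rows and columns are the lines on which $t$, respectively $s$, is a constant integer.

The {\bf level} of column $s$ is the exponent of $p$ in $s$, and the level of row $t$ is the exponent of $q$ in $t$. The two axes have level $\infty$. The {\bf type} of a site $(s,t)\in\Z^2$ is $+1$, $0$ or $-1$ according as the level of its column is greater than, equal to or less than the level of its row.

For $k\ge0$ the {\bf $k$-cell} with index $(m,n)$ is the rectangle
$$[mp^k,(m+1)p^k]\times[nq^k,(n+1)q^k].$$
We index its corners by the pairs $(m',n')\in\{m,m+1\}\times\{n,n+1\}$. Its {\bf name} is the list consisting of $m\bmod p^3$, $n\bmod q$, and the types of its four corners. There are only finitely many names.

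An {\bf edge} is a unit segment in a row or a column joining two sites. An edge on a line of finite level $k$ lies in exactly one $(k+1)$-cell. The {\bf label} of the edge is the name of that cell. These types, names and labels make up the {\bf standard picture}.

A side of a $k$-cell lies on a line of level at least $k$. If this level is finite then all edges of the side have the same label. We call $(N,\lambda)$ a {\bf left pair} if some cell in the standard picture has name $N$ and has label $\lambda$ on its left side. Right, top and bottom pairs are defined in the same way.

\begin{lemma}\label{standard}
Let $N$ be the name of a cell in the standard picture, and let $(m',n')$ be one of the corners of that cell.
\begin{enumerate}
\item The type of this corner is $0$ if $p\nmid m'$ and $q\nmid n'$. It is $+1$ if $p\mid m'$ and $q\nmid n'$, and it is $-1$ if $p\nmid m'$ and $q\mid n'$.
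\item Suppose $p\mid m'$ and $q\mid n'$, and let $(N,\lambda)$ be a pair for one of the two sides not containing this corner. Then $N$ and $\lambda$ list the same type for the corner in this position.
\end{enumerate}
Moreover, the following holds at sites off the axes.
\begin{enumerate}
\item[3.] At a site of type $0$ the four edges have the same label. At a site of type $+1$ the two vertical edges have the same label $\lambda$. If $N_1$ and $N_2$ are the labels to the left and to the right of the site, then $(N_1,\lambda)$ is a right pair, $(N_2,\lambda)$ is a left pair, and the residues in $N_2$ are those in $N_1$ plus $(1,0)$. The same holds for type $-1$ with horizontal and vertical exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The corner is a site $(m'p^k,n'q^k)$, which gives the first statement. For the second, note that the divisibility conditions can be read from $N$. So in any $k$-cell with name $N$ the side in question has level exactly $k$. Its label is the name of the surrounding $(k+1)$-cell, and that cell has the same corner in the same position.

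At a crossing of two lines of level $k$, all four edges lie in one $(k+1)$-cell. Where a row of level $k$ crosses a column of higher level, the row passes from one $(k+1)$-cell to the next, and the column contains their common side. This gives the third statement.
\end{proof}

The {\bf symbol} of a site $(s,t)$ off the axes consists of
\begin{itemize}
\item the residues $s\bmod p^4$ and $t\bmod q$,
\item the type of the site,
\item the labels of the four edges at the site, and
\item the names of the four $0$-cells at the site.
\end{itemize}
A symbol is {\bf marked} if its type is $0$ and the first entry of its label is $0\bmod p^3$. A $2\times2$ square in the coordinates $(y,z)$ is a set
$$\{(s,t),\ (s+1,t),\ (s-1,t+1),\ (s,t+1)\}.$$
We allow exactly the blocks of symbols which occur on such sets, off the axes, in the standard picture. The quadrant $s,t\ge1$ and compactness give the first statement of Lemma \ref{timer}.

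In the standard picture a row of level $k-1$ is marked exactly at the sites with
\begin{equation}\label{marks}
s\equiv p^{k-1},\ 2p^{k-1},\ \dots,\ (p-1)p^{k-1}\pmod{p^{k+3}}.
\end{equation}

Now fix a locally admissible pattern on the sites of the strip
$$\Sigma=\{(s,t)\in\R^2:\ 0\le s+t\le h\}.$$
Neighboring symbols agree about the edge and the unit squares which they share. So the pattern assigns a type to each site in $\Sigma$, a label to each edge in $\Sigma$, and a name to each unit lattice square in $\Sigma$. The third statement of Lemma \ref{standard} holds at every site of the pattern.

\begin{definition}\label{carry}
A lattice rectangle contained in $\Sigma$ {\bf carries} the name $N$ if
\begin{enumerate}
\item each of its sides has a constant label,
\item this label forms with $N$ a pair for that side, and
\item the types of its corners are those listed in $N$.
\end{enumerate}
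\end{definition}

A {\bf $j$-grid} is a family of rectangles $C(m,n)=C(0,0)+(mp^j,nq^j)$, where $C(0,0)$ is an integer translate of $[0,p^j]\times[0,q^j]$. Its corner $(m,n)$ is the lower left corner of $C(m,n)$.

\begin{lemma}\label{grids}
Suppose $4p^k\le h$. Then there are $j$-grids for $0\le j\le k$ such that the following hold.
\begin{enumerate}
\item Each rectangle $C(m,n)$ of the $j$-grid which lies in $\Sigma$ carries a name with residues $m\bmod p^3$ and $n\bmod q$.
\item For $j\ge1$ this name is the label of every edge on the lines of the $(j-1)$-grid that run through the interior of the rectangle, between its sides.
\item For $j\ge1$ the corners of the $j$-grid are the corners $(m',n')$ of the $(j-1)$-grid with $p\mid m'$ and $q\mid n'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residues recorded in the symbols change as they do in the standard picture, so they tell us how to index the $0$-grid. The conditions of Definition \ref{carry} for a unit square can be read from the symbols at its corners. This deals with $j=0$.

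Suppose that we have the $j$-grid, with $j<k$. The third statement determines the rectangles of the $(j+1)$-grid, and only their indexing remains to be chosen. Let $D$ be one of them which lies in $\Sigma$. It is a $p$ by $q$ array of rectangles of the $j$-grid, all of which carry names. By the first statement of Lemma \ref{standard}, the corners of the $j$-grid in the interior of $D$ have type $0$. Those in the interior of a vertical side of $D$ have type $+1$, and those in the interior of a horizontal side have type $-1$.

Labels are constant between consecutive corners of the $j$-grid in $D$. We apply the third statement of Lemma \ref{standard} at these corners. It shows that all lines of the $j$-grid inside $D$ have the same label $N$. It also shows that each side of $D$ has a constant label, which forms with $N$ a pair for that side.

Next take a corner of $D$, and let $C$ be the rectangle of the $j$-grid in $D$ which contains it. The type of this corner is the one listed in the name carried by $C$. The two sides of $C$ that do not contain the corner have label $N$. By the second statement of Lemma \ref{standard}, $N$ lists the same type. Thus $D$ carries $N$.

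Finally, suppose that two rectangles of the $(j+1)$-grid lie in $\Sigma$ and share a side. By the third statement of Lemma \ref{standard}, the residues in their names differ by $(1,0)$ or $(0,1)$, as their indices do. So we can choose the indexing as required, provided that the rectangles in $\Sigma$ are connected through shared sides. Put $a=p^{j+1}$ and $b=q^{j+1}$. The rectangle with lower left corner $(s,t)$ lies in $\Sigma$ exactly when $0\le s+t\le h-a-b$. In each row of rectangles those in $\Sigma$ are consecutive, and some rectangle has $0\le s+t<a$. Since $2(a+b)\le h$, that rectangle and the one above it both lie in $\Sigma$. This proves connectivity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{timer}]
Only the second statement remains. Let $k\ge1$ be the smallest integer with $h<4p^{k+1}$. We claim that, after a translation of the coordinates, every row of level $k-1$ is marked according to (\ref{marks}) throughout the strip.

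If $h<4p$ then $k=1$. Translate so that the symbol at each site $(s,t)$ records the true residues $s\bmod p^4$ and $t\bmod q$. When $q\nmid t$ these residues decide whether a symbol is marked, so the claim holds.

Otherwise $4p^k\le h$ and Lemma \ref{grids} applies. Translate so that the corner $(0,0)$ of the $k$-grid is the origin. Then the rectangles of the $j$-grid are the $j$-cells for all $j\le k$. Their indices are the standard ones for $j=k$, and they agree with the standard ones modulo $(p,q)$ for $j<k$.

Let $(s,t)$ be a site of the strip on a row of level $k-1$. Let $j$ be the smaller of $k-1$ and the level of column $s$. The site is a corner of the $j$-grid and is not a corner of the $(j+1)$-grid. It is the lower left corner of one $j$-cell and the upper right corner of another. Since $2(p^j+q^j)\le h$, one of these two cells lies in the strip, even if the site is on the boundary. By the first statement of Lemma \ref{standard}, the site has the same type as in the standard picture.

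Consequently, as we move to the right along the row, the first entry of the label increases by one at the multiples of $p^k$ and does not change elsewhere. The row runs through the interior of some $k$-cell contained in the strip. There this entry has its standard value, by Lemma \ref{grids}. So it has its standard value along the whole row. The claim follows.

After the translation the strip is $c\le s+t\le c+h$ for some integer $c$. By the Chinese remainder theorem the conditions
$$t\equiv q^{k-1}\pmod{q^k}\qquad\text{and}\qquad c-t\equiv(p-1)p^{k-1}\pmod{p^{k+3}}$$
define a residue class modulo $p^{k+3}q^k$. Each row $t$ in this class has level $k-1$, and its first site $(c-t,t)$ is marked. The distance to the next solution of (\ref{marks}) is more than
$$(p^3-1)p^k\ge4p^{k+1}>h,$$
where we used $p\ge3$. So no other site of this row is marked.
\end{proof}

\section{The colored wall shift}\label{construction}

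We need one result about aperiodic tilings.

\begin{theorem}[\cite{berger}, \cite{robinson}]\label{aperiodic}
There is a finite set of Wang tiles which tiles the plane, and none of whose tilings has a period.
\end{theorem}

A subshift of finite type is {\bf nearest neighbor} if it is defined by listing the allowed pairs of adjacent symbols in each direction. Every subshift of finite type is conjugate to one of these. For $m\ge2$ let $P_m$ be the $\Z^m$ subshift with layers $l=2,\dots,m$, in which layer $l$ depends only on the coordinates $(n_1,n_l)$ and is a tiling from Theorem \ref{aperiodic}. Then $P_m$ is nearest neighbor and no point of $P_m$ has a period.

From now on fix $d\ge3$ and a nearest neighbor $\Z^d$ subshift of finite type $X$.

For $i<j$ an {\bf $(i,j)$-slice} is a plane parallel to $e_i$ and $e_j$ whose other coordinates lie in $\Z+\frac12$. It meets only facets with normal $i$ or $j$, and it meets each of these in a unit segment or not at all. Given a wall system $\W$, an {\bf arrow} is such a segment in a facet of $\W$, together with an orientation. We write $[v,v+u]$ for the arrow which starts at $v$ and has direction $u$.

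For each pair $i<j$ fix a third index $\kappa=\kappa(i,j)$. This is possible because $d\ge3$. An arrow in an $(i,j)$-slice is assigned a timer according to its direction, as follows.
$$\begin{array}{c|cccc}
u&e_i&e_j&-e_i&-e_j\\ \hline
(p,q)&(3,2)&(7,5)&(13,11)&(19,17)
\end{array}$$

\begin{definition}
A point of the {\bf colored wall shift} $Y$ consists of a wall system $\W$ together with
\begin{itemize}
\item a symbol of $X$ on every cube,
\item a symbol of $P_{d-1}$ on every facet in $\W$, and
\item a symbol of the appropriate timer and a {\bf color} in $\Z/2\Z$ on every arrow.
\end{itemize}
These must satisfy the following four rules.
\begin{enumerate}
\item {\bf Cube rule.} Two cubes which share a facet not in $\W$ have symbols that are allowed in $X$.
\item {\bf Facet rule.} Two adjacent facets of $\W$ in the same hyperplane have symbols that are allowed in $P_{d-1}$. Here the facets of a hyperplane are indexed by $\Z^{d-1}$ by deleting the normal coordinate.
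\item {\bf Timer rule.} Let $\alpha$ be an arrow with direction $u$ in an $(i,j)$-slice. Put at $(y,z)\in\Z^2$ the timer symbol of $\alpha+yu+ze_\kappa$, whenever this translate is an arrow. The resulting pattern is locally admissible.
\item {\bf Coloring rule.} Suppose that $\alpha=[v,v+u]$ and $\alpha'=[v-u,v]$ are both arrows in an $(i,j)$-slice. If the timer symbol of $\alpha$ is marked and $\beta=[v+u^\perp,v]$ is an arrow, then
$$\operatorname{color}(\alpha)=\begin{cases}\operatorname{color}(\beta)+1&\text{if }u=e_i,\\ \operatorname{color}(\beta)&\text{if }u\ne e_i.\end{cases}$$
In every other case $\operatorname{color}(\alpha)=\operatorname{color}(\alpha')$.
\end{enumerate}
\end{definition}

Thus a color normally travels straight along a wall. At a marked place it is replaced by the color arriving from the left, if there is one. There is no condition on the first arrow of a segment.

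Record at $n\in\Z^d$ the symbol on the cube $n+[0,1]^d$ and all the data on the $d$ facets of this cube which contain $n$. The definition of a wall system and the four rules have bounded range. So $Y$ is a $\Z^d$ subshift of finite type. The points with $\W=\emptyset$ form a copy of $X$, which we identify with $X$.

\section{Block gluing}\label{gluing}

When one wall ends on another, the rules pass information only from the first wall to the second. This is why a complete hyperplane can be inserted anywhere.

\begin{theorem}\label{glue}
The colored wall shift is block gluing with gap 3.
\end{theorem}

\begin{proof}
Two boxes at distance at least 3 are separated by at least 3 in one coordinate. The argument is the same for every coordinate. So it is enough, given $\omega,\omega'\in Y$, to find $\omega''\in Y$ which agrees with $\omega$ for $n_1\le0$ and with $\omega'$ for $n_1\ge3$.

We give $\omega''$ the wall system of Lemma \ref{cut}. On cubes and facets with center in $\{x_1<1\}$ we copy the data of $\omega$, and on those with center in $\{x_1>2\}$ we copy the data of $\omega'$. We call these cubes and facets, and their arrows, old. The others are new.

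On the new cubes, which lie between the two hyperplanes, we copy one layer of any point of $X$. They are separated from the old cubes by walls, so the cube rule holds.

On each of the two hyperplanes we put a point of $P_{d-1}$. The new arrows fall into families $\{\alpha+yu+ze_\kappa:\ (y,z)\in\Z^2\}$, since $u$ and $e_\kappa$ are parallel to the facet of $\alpha$. On each family we put a pattern given by the first statement of Lemma \ref{timer}. An instance of the facet rule or the timer rule involves only facets in a common hyperplane whose centers differ by at most 1 in each coordinate. Such facets all come from $\omega$, or all come from $\omega'$, or are all new. Deleting facets cannot violate either rule. So both rules hold.

Next we check the coloring rule for an old arrow $\alpha=[v,v+u]$, say one from $\omega$. If $v_1<1$ then the arrows of the slice which touch $v$ are exactly as in $\omega$. If $v_1=1$ then $u=-e_1$. In that case $[v-u,v]$ lies between the two hyperplanes and is not an arrow, so the rule asks nothing of $\alpha$.

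It remains to color the new arrows. They form doubly infinite lines $\{\alpha+yu:\ y\in\Z\}$, and the arrows arriving at such a line from the left are old. So the coloring rule prescribes the color of each marked arrow of the line that has an arrow arriving from the left. We give every other arrow of the line the nearest prescribed color behind it, or the color 0 if there is none. Then the coloring rule holds everywhere.
\end{proof}

\section{No periodic points}\label{periodic}

\begin{lemma}\label{nomill}
No point of $Y$ contains a windmill.
\end{lemma}

\begin{proof}
Suppose that four $J$-walls form a windmill, where $J$ consists of all directions except $i<j$. Let the side of the rectangle from $c_a$ to $c_{a+1}$ have direction $u_a$ and length $\ell_a$. Fix an $(i,j)$-slice, and let $\alpha_a$ be the first arrow of side $a$ in this slice. Since $\kappa\in J$, all of the translates
$$\alpha_a+yu_a+ze_\kappa,\qquad 0\le y\le\ell_a-1,\quad z\in\Z,$$
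are arrows. By the timer rule their symbols form a locally admissible pattern on a strip. Lemma \ref{timer} gives a residue class of heights $z$ at which the first arrow of side $a$ is marked and its other arrows are not.

The four sides have four different directions, so they use disjoint pairs of primes. By the Chinese remainder theorem there is one height $z$ which lies in all four classes. We work in the slice at this height.

All arrows of side $a$ after the first are unmarked, so the whole side has one color $\chi_a$. The point $c_a$ is interior to $S_a$, so there is an arrow directly behind the first arrow of side $a$. That first arrow is marked, and the last arrow of side $a-1$ arrives from its left. The coloring rule gives $\chi_a=\chi_{a-1}+1$ for the one side with $u_a=e_i$, and $\chi_a=\chi_{a-1}$ for the other three. Adding these four equations gives $0=1$ in $\Z/2\Z$.
\end{proof}

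\begin{lemma}\label{hyperplane}
If $\omega\in Y\setminus X$ then some point in the orbit closure of $\omega$ has a wall which is an entire hyperplane.
\end{lemma}

\begin{proof}
Choose a point $\omega'$ in the orbit closure and a set $J$ such that $\omega'$ has a $J$-wall and $|J|$ is as large as possible. Such a choice exists because every wall of $\omega$ is an $\emptyset$-wall.

We claim that the $J$-walls of $\omega'$ are short. If not, there are distinct $i,l\notin J$ and, for every $N$, a facet $f_N$ with normal $i$ such that $f_N+v$ is in the wall system of $\omega'$ for all
$$v\in\Z^J+\{-N,\dots,N\}e_l.$$
Translate $\omega'$ so that $f_N$ becomes a fixed facet, and take a limit along a subsequence. The limit is in the orbit closure and has a $(J\cup\{l\})$-wall. This contradicts the choice of $J$.

By Lemma \ref{three} we have $|J|\ge d-2$. By Lemmas \ref{spiral} and \ref{nomill} we have $|J|\ne d-2$. So $|J|=d-1$.
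\end{proof}

\begin{theorem}\label{periods}
Every point of $Y$ with two linearly independent periods lies in $X$.
\end{theorem}

\begin{proof}
Suppose that $\omega\in Y\setminus X$ is fixed by a subgroup $\Gamma\subset\Z^d$ of rank two. Every point in its orbit closure is also fixed by $\Gamma$. By Lemma \ref{hyperplane} one of these points has a wall $\{x_i=c\}$. By the facet rule this wall holds a point of $P_{d-1}$. As $\Gamma$ has rank two it contains a nonzero $\gamma$ with $\gamma_i=0$. Then $\gamma$ preserves the wall and gives a period of this point of $P_{d-1}$, which is impossible.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge3$ and let $X$ be any $\Z^d$ subshift of finite type. There is a $\Z^d$ subshift of finite type $Y$ which is block gluing with gap 3 and contains a conjugate copy of $X$, such that every point of $Y$ with two linearly independent periods lies in this copy.

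In particular, there is a block gluing $\Z^d$ subshift of finite type in which no point has two linearly independent periods, and which therefore has no periodic points.
\end{theorem}

\begin{proof}
Recode $X$ so that it is nearest neighbor, and apply Theorems \ref{glue} and \ref{periods}. For the last statement take $X=P_d$.
\end{proof}

So for $d\ge3$ block gluing puts no restriction on the numbers of periodic points of a subshift of finite type. For example, when $X$ is a single point we get an infinite block gluing subshift of finite type with exactly one periodic point.

\begin{cor}
For $d\ge3$ no algorithm decides whether a given $\Z^d$ subshift of finite type has a periodic point, even if it is known to be block gluing with gap 3.
\end{cor}

\begin{proof}
Gurevich and Koryakov \cite{gk} proved that no algorithm decides whether a finite set of Wang tiles admits a periodic tiling. Given a tile set, extend its tilings (if there are any) to $\Z^d$ by making them constant in the last $d-2$ directions. Let $X$ be the disjoint union of these configurations and $P_d$. The rules for the colored wall shift over $X$ can be computed from the tile set. By Theorem \ref{periods} this shift has a periodic point exactly when the tile set admits a periodic tiling.
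\end{proof}

\begin{remark}
Two periods cannot be replaced by one in Theorem \ref{main}. Suppose that a subshift of finite type is block gluing with gap $g$, and that its forbidden patterns have diameter at most $r$. By compactness we can glue a point $\omega$ on $\{n_1\le r\}$ to its translate by $(r+g)e_1$ on $\{n_1\ge r+g\}$. The result has the same pattern on the slabs $0\le n_1\le r$ and $r+g\le n_1\le 2r+g$. Repeating its restriction to $0\le n_1<r+g$ gives a point with period $(r+g)e_1$.
\end{remark}

\end{document}
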